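\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dto}{\xrightarrow{\,\mathcal{D}\,}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\rho}{\varrho}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A Finite-Dimensional Proof of the Central Limit Theorem for Composite Risk Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dentcheva, Penev and Ruszczy\'nski found the limit law of the plug-in estimator of a nested composition of expectations whose layers are Lipschitz and directionally differentiable. Their proof combines a uniform central limit theorem with the delta method in a function space. We prove the same theorem, under the same assumptions, with neither tool. The ordinary central limit theorem is applied to one random vector, and the law of large numbers carries the limit through the layers. The argument also applies to stationary ergodic observations and to non-Gaussian limits.\vspace{2ex}\\
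\emph{Keywords:} Risk Measures, Composite Functionals, Plug-in Estimators, Central Limit Theorem
\end{abstract}

\section{Introduction}

Coherent measures of risk \cite{ADEH} usually have to be estimated from data, and many of them contain one expectation inside another. A standard example is the \emph{mean--semideviation} of order $p\ge1$ (see \cite{OR}),
\begin{equation}
\label{msd}
\rho(X)=\E[X]+\kappa\Big(\E\big[(X-\E[X])_+^p\big]\Big)^{1/p},\qquad \kappa\in[0,1].
\end{equation}
When one sample is used for all the expectations, the outer averages are evaluated at random points computed from that sample. Their summands are dependent, and the classical central limit theorem does not apply to them directly.

Dentcheva, Penev and Ruszczy\'nski \cite{DPR} determined the limit law for compositions of any finite depth. Their proof has three parts. The layers are shown to form a Donsker class, by means of \cite[Ex.~19.7]{vdV}, which rests on the bracketing central limit theorem and hence on chaining. The composition operator is then shown to be Hadamard directionally differentiable on a product of spaces of continuous functions. Finally, the infinite-dimensional delta theorem \cite{Romisch} is applied. The extension to smoothed estimators and vector-valued functionals in \cite{CDLS} follows the same plan, and we know of no published proof of the general theorem that avoids it.

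Our aim is to dispense with all three parts. The reason this is possible is one of scale. Suppose a Lipschitz empirical average is approximated by its values on a grid of mesh $\varepsilon$. After normalization, the crude bound on the error is of order $\varepsilon\sqrt n$, and chaining is needed to improve it. But the estimator evaluates each layer only at distance of order $n^{-1/2}$ from one fixed point. In the variable that magnifies this neighborhood, the same crude bound is of order $\varepsilon$, so a single finite grid suffices. Moreover, the normalized increment of the layer is then an ordinary average of difference quotients. Its limit is given by the law of large numbers.

The devices involved have a long history. Averages with estimated parameters were studied by Sukhatme \cite{Sukhatme} and Randles \cite{Randles}. The closest work in method is that of van der Vaart and Wellner \cite[Thm.~2.3]{vdVW}. They avoid entropy conditions in an estimated parameter by covering the range of the rescaled estimator with finitely many balls. We use this idea, applying it to the uncentered difference quotients, so that the random fluctuation and the derivative of the mean are handled together. The passage from pointwise to uniform convergence through a random Lipschitz constant is standard; see Newey \cite{Newey}.

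The closest work in purpose is that of Segers \cite{Segers}. It concerns the mean absolute deviation, which had been treated by empirical processes in \cite{Pollard} and \cite[Ex.~19.25]{vdV}. Segers gave a direct argument, valid for stationary ergodic and heavy-tailed data, based on a case analysis of the absolute value on the real line. The contribution of the present paper is to show that these elementary ideas, with an induction over the layers, prove the general theorem of \cite{DPR}. None of the results just mentioned is assumed in the proof.

Section \ref{s:iid} states and proves the theorem and applies it to \eqref{msd}. Section \ref{s:ergodic} records what the same proof gives for dependent or heavy-tailed observations. Section \ref{s:concl} contains concluding comments.

\section{Estimation from independent observations}
\label{s:iid}

Let $X$ be a random vector with distribution $P$ and values in $\X\subset\R^m$. We are given functions $f_j:\R^{m_j}\times\R^m\to\R^{m_{j-1}}$, $j=1,\dots,k$, where $m_0=1$, and $f_{k+1}:\R^m\to\R^{m_k}$. As is implicit in \cite{DPR}, all functions are Borel measurable. Let $X_1,X_2,\dots$ be independent copies of $X$, and write
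\[
Pg=\int_\X g(x)\,P(dx),\qquad P_ng=\frac1n\sum_{i=1}^n g(X_i).
\]
The composite functional and its plug-in estimator are $\rho=\mu_1$ and $\rho^{(n)}=\mu_1^{(n)}$, where
\begin{align*}
\mu_{k+1}&=Pf_{k+1}, & \mu_j&=Pf_j(\mu_{j+1},\cdot),\\
\mu^{(n)}_{k+1}&=P_nf_{k+1}, & \mu_j^{(n)}&=P_nf_j\big(\mu^{(n)}_{j+1},\cdot\big),\qquad j=k,\dots,1.
\end{align*}

\begin{example}[\textbf{Semideviations}]
\label{e:msd}
The risk measure \eqref{msd} is obtained with $k=2$ and
\[
f_1(\eta,x)=x+\kappa|\eta|^{1/p},\qquad f_2(\eta,x)=(x-\eta)_+^p,\qquad f_3(x)=x.
\]
Here $\mu_3=\E[X]$ and $\mu_2=\E[(X-\mu_3)_+^p]$. \hfill$\blacktriangle$
\end{example}

For $j=1,\dots,k$, let $I_j\subset\R^{m_j}$ be a compact set with $\mu_{j+1}$ in its interior, and put $\bar f_j(\eta)=Pf_j(\eta,\cdot)$ for $\eta\in I_j$. The Hadamard directional derivative of $f_j(\cdot,x)$ at $\mu_{j+1}$ is
\[
f_j'(\mu_{j+1},x;z)=\lim_{t\downarrow0,\ s\to z}\frac{f_j(\mu_{j+1}+ts,x)-f_j(\mu_{j+1},x)}{t}.
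\]
It need not be linear in $z$. We denote its mean by
\[
D_j(z)=Pf_j'(\mu_{j+1},\cdot\,;z),\qquad z\in\R^{m_j}.
\]
Given functions $d_j:I_j\to\R^{m_{j-1}}$ and a vector $d_{k+1}\in\R^{m_k}$, set $d=(d_1,\dots,d_{k+1})$ and
\begin{equation}
\label{xi}
\xi_{k+1}(d)=d_{k+1},\qquad \xi_j(d)=d_j(\mu_{j+1})+D_j\big(\xi_{j+1}(d)\big),\quad j=k,\dots,1.
\end{equation}

The following is the main theorem of \cite{DPR} (Theorem 2.2 in the arXiv version). Differentiability is required here only at the points $\mu_{j+1}$.

\begin{theorem}
\label{t:main}
Assume that, for $j=1,\dots,k$:
\begin{itemize}
\item[\rm(i)] $P\|f_j(\eta,\cdot)\|^2<\infty$ for every $\eta\in I_j$, and $P\|f_{k+1}\|^2<\infty$;
\item[\rm(ii)] there is a function $\gamma_j\ge0$ with $P\gamma_j^2<\infty$ such that
\[
\|f_j(\eta',x)-f_j(\eta'',x)\|\le\gamma_j(x)\|\eta'-\eta''\|,\qquad \eta',\eta''\in I_j,\ x\in\X;
\]
\item[\rm(iii)] for every $x\in\X$, the function $f_j(\cdot,x)$ is Hadamard directionally differentiable at $\mu_{j+1}$.
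\end{itemize}
Then
\[
\sqrt n\,\big[\rho^{(n)}-\rho\big]\dto\xi_1(W),
\]
where $W=(W_1(\cdot),\dots,W_k(\cdot),W_{k+1})$ is a zero-mean Gaussian process on $I_1\times\dots\times I_k$ with
\begin{equation}
\label{cov}
\cov\big[W_i(\eta),W_j(\eta')\big]=\int_\X\big[f_i(\eta,x)-\bar f_i(\eta)\big]\big[f_j(\eta',x)-\bar f_j(\eta')\big]^\top P(dx)
\end{equation}
for $i,j=1,\dots,k+1$, $\eta\in I_i$, $\eta'\in I_j$. For the index $k+1$, the parameter is omitted and $\bar f_{k+1}=\mu_{k+1}$.
\end{theorem}

Besides the law of large numbers, the multivariate central limit theorem and dominated convergence, the proof uses three facts about convergence in distribution in a Euclidean space \cite[Ch.~2]{vdV}. A convergent sequence is bounded in probability. Convergence is preserved by continuous maps. It is also preserved by adding a sequence that tends to zero in probability (Slutsky's lemma).

\begin{proof}
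\emph{Step 1: an exact recursion.}
Put $\varphi_j=f_j(\mu_{j+1},\cdot)$ and $V_j=W_j(\mu_{j+1})$ for $j\le k$, and put $\varphi_{k+1}=f_{k+1}$ and $V_{k+1}=W_{k+1}$. Define
\[
Z_j^{(n)}=\sqrt n\,\big(\mu_j^{(n)}-\mu_j\big),\qquad S_j^{(n)}=\sqrt n\,\big(P_n\varphi_j-\mu_j\big).
\]
Since $P\varphi_j=\mu_j$, assumption (i), formula \eqref{cov} and the central limit theorem give
\begin{equation}
\label{clt}
S^{(n)}=\big(S_1^{(n)},\dots,S_{k+1}^{(n)}\big)\dto V=(V_1,\dots,V_{k+1}).
\end{equation}
For $j\le k$, consider the difference quotients and their averages,
\[
q_j^{(n)}(z,x)=\sqrt n\,\big[f_j(\mu_{j+1}+z/\sqrt n,\,x)-\varphi_j(x)\big],\qquad G_j^{(n)}(z)=P_nq_j^{(n)}(z,\cdot).
\]
As $\mu_{j+1}^{(n)}=\mu_{j+1}+Z_{j+1}^{(n)}/\sqrt n$, the definition of the estimator reads
\begin{equation}
\label{exact}
Z_{k+1}^{(n)}=S_{k+1}^{(n)},\qquad Z_j^{(n)}=S_j^{(n)}+G_j^{(n)}\big(Z_{j+1}^{(n)}\big).
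\end{equation}
Recursion \eqref{xi} for $\xi_j(W)$ has the same form, with $V_j$ and $D_j$ in place of $S_j^{(n)}$ and $G_j^{(n)}$.

\smallskip
\emph{Step 2: one layer.}
Fix $j\le k$. We show that $D_j$ is continuous and that
\begin{equation}
\label{key}
G_j^{(n)}(Y_n)-D_j(Y_n)\to0\quad\text{in probability}
\end{equation}
whenever the random vectors $Y_n$ are bounded in probability. They may depend on the sample in any way.

Let $B=\{z:\|z\|\le r\}$, and take $n$ so large that $\mu_{j+1}+B/\sqrt n\subset I_j$. By (ii), $q_j^{(n)}(\cdot,x)$ is $\gamma_j(x)$-Lipschitz on $B$, and it vanishes at $0$. By (iii), it converges pointwise to $q_j(\cdot,x):=f_j'(\mu_{j+1},x;\cdot)$, which inherits both properties. Thus, on $B$, the map $G_j^{(n)}$ is $P_n\gamma_j$-Lipschitz, and $D_j$ is well defined and $P\gamma_j$-Lipschitz. Since $r$ is arbitrary, $D_j$ is continuous.

For fixed $z\in B$, dominated convergence with the majorant $2r\gamma_j$ yields
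\[
\E\big\|G_j^{(n)}(z)-P_nq_j(z,\cdot)\big\|\le P\big\|q_j^{(n)}(z,\cdot)-q_j(z,\cdot)\big\|\to0,
\]
and $P_nq_j(z,\cdot)\to D_j(z)$ by the law of large numbers. Hence $G_j^{(n)}(z)\to D_j(z)$ in probability.

Given $\delta>0$, choose $\varepsilon>0$ with $2\varepsilon P\gamma_j<\delta$, and a finite set $F\subset B$ that comes within $\varepsilon$ of every point of $B$. On the event $\{Y_n\in B\}$,
\[
\big\|G_j^{(n)}(Y_n)-D_j(Y_n)\big\|\le\max_{z\in F}\big\|G_j^{(n)}(z)-D_j(z)\big\|+\varepsilon\,(P_n\gamma_j+P\gamma_j).
\]
The right-hand side tends in probability to $2\varepsilon P\gamma_j<\delta$. Therefore
\[
\limsup_{n\to\infty}\,\Pr\big\{\|G_j^{(n)}(Y_n)-D_j(Y_n)\|>\delta\big\}\le\sup_n\,\Pr\{\|Y_n\|>r\},
\]
and \eqref{key} follows on letting $r\to\infty$.

\smallskip
\emph{Step 3: induction over the layers.}
We prove that
\begin{equation}
\label{ind}
\big(S^{(n)},Z_j^{(n)}\big)\dto\big(V,\xi_j(W)\big),\qquad j=k+1,k,\dots,1.
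\end{equation}
For $j=k+1$ this follows from \eqref{clt}. If it holds for $j+1$, then $Z_{j+1}^{(n)}$ is bounded in probability. By \eqref{exact} and \eqref{key},
\[
Z_j^{(n)}-\Big[S_j^{(n)}+D_j\big(Z_{j+1}^{(n)}\big)\Big]\to0\quad\text{in probability}.
\]
The bracket is a continuous function of $(S^{(n)},Z_{j+1}^{(n)})$. The same function of $(V,\xi_{j+1}(W))$ equals $\xi_j(W)$, so Slutsky's lemma gives \eqref{ind} for $j$. The case $j=1$ proves the theorem, because $Z_1^{(n)}=\sqrt n\,[\rho^{(n)}-\rho]$.
\end{proof}

The constants in the limit are easily computed for Example \ref{e:msd}.

\begin{example}[\textbf{Semideviations continued}]
\label{e:msd2}
Suppose that $X$ is not almost surely constant, $\E[X^2]<\infty$ and $\E[X_+^{2p}]<\infty$. Then $\mu_2>0$. The assumptions of Theorem \ref{t:main} hold with
\[
I_1=[\mu_2/2,\,2\mu_2],\qquad I_2=[\mu_3-1,\,\mu_3+1],
\]
a constant $\gamma_1$, and $\gamma_2(x)=p\,(1+(x-\mu_3)_+)^{p-1}$. We have $D_1(z)=cz$ with $c=\frac{\kappa}{p}\mu_2^{1/p-1}$. Also $V_1=V_3$, because $\varphi_1-\mu_1=\varphi_3-\mu_3$.

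If $p>1$, then $D_2(z)=-bz$ with $b=p\,\E[(X-\mu_3)_+^{p-1}]$. The limit is $(1-cb)V_3+cV_2$, a centered normal variable with variance
\[
\Var\big[(1-cb)X+c\,(X-\mu_3)_+^p\big].
\]
This is the law found in \cite{DPR}. If $p=1$, then
\[
D_2(z)=-z\Pr\{X>\mu_3\}+(-z)_+\Pr\{X=\mu_3\},
\]
and the limit is $V_3+\kappa V_2+\kappa D_2(V_3)$. An atom at the mean makes $D_2$ nonlinear, as in \cite{Segers}. \hfill$\blacktriangle$
\end{example}

\begin{remark}
The limit $\xi_1(W)$ depends on $W$ only through the normal vector $V$, so the proof applies to every version of $W$. In \cite{DPR}, $W$ is called a Brownian process and is taken to have continuous paths. Such a version exists for classical reasons. Let $Q_j$ be a countable dense subset of $I_j$, and extend each coordinate $g$ of $f_j$ from $I_j$ to $\R^{m_j}$ by McShane's formula
\[
\eta\mapsto\inf_{\theta\in Q_j}\big\{g(\theta,x)+\gamma_j(x)\|\eta-\theta\|\big\}.
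\]
The extension is measurable in $x$ and $\gamma_j(x)$-Lipschitz in $\eta$. The corresponding kernel \eqref{cov} is a covariance kernel, and its Gaussian process satisfies $\E\|W_j(\eta)-W_j(\eta')\|^s\le C_s\|\eta-\eta'\|^s$ for all $s>0$. By Kolmogorov's criterion \cite[Thm.~3.23]{Kallenberg}, this bound for one $s>m_j$ gives a continuous version.
\end{remark}

\section{Estimation from dependent or heavy-tailed observations}
\label{s:ergodic}

Second moments were needed only in \eqref{clt}, and independence only there and in the law of large numbers. This leads to a more general statement. We keep the notation $\varphi_j$ and $D_j$, and assume that the expectations defining $\mu_1,\dots,\mu_{k+1}$ exist.

\begin{theorem}
\label{t:ergodic}
Let $X_1,X_2,\dots$ be a stationary ergodic sequence with marginal distribution $P$, and let $0<a_n\to\infty$. Assume that:
\begin{itemize}
\item[\rm(i)] $a_n\big(P_n\varphi_1-\mu_1,\dots,P_n\varphi_{k+1}-\mu_{k+1}\big)\dto(V_1,\dots,V_{k+1})$ for some random vector $V$;
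\item[\rm(ii)] conditions {\rm(ii)} and {\rm(iii)} of Theorem \ref{t:main} hold, with $P\gamma_j<\infty$ in place of $P\gamma_j^2<\infty$.
\end{itemize}
Then $a_n[\rho^{(n)}-\rho]\dto\zeta_1$, where $\zeta_{k+1}=V_{k+1}$ and $\zeta_j=V_j+D_j(\zeta_{j+1})$ for $j=k,\dots,1$.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{t:main}, replace $\sqrt n$ by $a_n$ and $\xi_j(W)$ by $\zeta_j$. Relation \eqref{clt} is now assumption (i), and \eqref{exact} remains an identity. Step 2 uses only that each $X_i$ has distribution $P$, that $P\gamma_j<\infty$, and that $P_ng\to Pg$ for every integrable $g$. The last property is Birkhoff's ergodic theorem \cite[Thm.~10.6]{Kallenberg}. Step 3 is unchanged.
\end{proof}

For the mean absolute deviation, limits of this kind were obtained in \cite{Segers}. The next example lies outside Theorem \ref{t:main}, because the covariance \eqref{cov} does not exist.

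\begin{example}[\textbf{Semideviations with heavy tails}]
Let the observations in Example \ref{e:msd} be independent. Suppose that $\E[X^2]<\infty$ and $\Pr\{X>t\}\sim Ct^{-\nu}$ as $t\to\infty$, where $C>0$ and $p<\nu<2p$. The nonnegative variable $\varphi_2(X)=(X-\mu_3)_+^p$ then has a power tail of index $\alpha=\nu/p\in(1,2)$. By the stable limit theorem \cite[Sec.~XVII.5]{Feller}, with $a_n=n^{1-1/\alpha}$, the sequence $a_n(P_n\varphi_2-\mu_2)$ converges in distribution to a nondegenerate $\alpha$-stable variable $V_2$. Since $a_n=o(\sqrt n)$, we have $V_1=V_3=0$. The function $\gamma_2$ of Example \ref{e:msd2} is integrable, and Theorem \ref{t:ergodic} gives
\[
n^{1-p/\nu}\big[\rho^{(n)}-\rho\big]\dto\frac{\kappa}{p}\,\mu_2^{1/p-1}\,V_2.
\]
For $p=2$ and Student's distribution with three degrees of freedom, the normalization is $n^{1/3}$. \hfill$\blacktriangle$
\end{example}

\section{Conclusions}
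\label{s:concl}

The central limit theorem for composite risk functionals follows from the exact recursion \eqref{exact} and the law of large numbers \eqref{key} for difference quotients. No entropy bound, weak convergence in a function space, or derivative of an operator is required. For this reason the proof carries over to dependent data and to other normalizations.

The separate results of \cite{DPR} on optimal values of composite functionals are not reproved here. Their assumptions do not confine the empirical minimizers to an $n^{-1/2}$-neighborhood of a point, and our argument depends on such a localization.

\end{document}
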